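\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{Matroid-Constrained Vertex Cover:\\ The Second Matroid Is Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of choosing vertices of an edge-weighted graph, subject to matroid constraints, so as to cover as much weight as possible. With one matroid, linear programming gives a $3/4$ approximation, and no better ratio is known. With two matroids the linear program fails, and the best known ratio was $2/3-\varepsilon$, by a local search algorithm of Huang and Sellier. They showed that potential functions of their type cannot pass $2/3$ even for one matroid, and left open whether local search can match linear programming.

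In the first part we give a deterministic local search algorithm with ratio $3/4$ for one matroid and $3/4-\varepsilon$ for \emph{two} arbitrary matroids. It improves several solutions at once and rewards them for disagreeing. The same algorithm gives $1/2-\varepsilon$ for \textsc{max cut} under two matroids, again matching the best ratio known for one. We also prove that $3/4$ is the exact limit of local search with edge-additive potentials, for any fixed number of solutions and any fixed exchange size.

In the second part we pass the ratio $1/2$ of Lee, Sviridenko and Vondr\'ak for every monotone submodular objective of bounded arity. If the objective is a sum of monotone submodular terms on at most $\eta$ elements each, we obtain $\frac12+\frac1{2\eta}-\varepsilon$ under two matroids. The proof rests on a correlation inequality for submodular functions and on linear prices that are learned over repeated runs of local search.
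\end{abstract}

\paragraph*{Keywords} Maximum vertex cover, matroid intersection, submodular maximization, local search

\section{Introduction}

\paragraph{Vertex Cover under Matroid Constraints}
Consider a loopless graph $G=(V,E)$ on $n$ vertices with non-negative edge weights $w$. For $S\subseteq V$, write $E_G(S)$ for the weight of the edges with at least one endpoint in $S$, $\cut(S)$ for the weight of those with exactly one, and $\deg_w(S)$ for the sum of the weighted degrees in $S$. Then
\begin{equation}\label{eq:identity}
2E_G(S)=\cut(S)+\deg_w(S).
\end{equation}
We are given $\ell$ matroids $\mathcal M_j=(V,\mathcal I_j)$ by independence oracles, and $k$ is the smallest of their ranks. The sets in $\F=\bigcap_j\mathcal I_j$ are called \emph{feasible}. \emph{Matroid-constrained vertex cover}, introduced by Huang and Sellier~\cite{HS}, asks for a feasible set maximizing $E_G$. Throughout, $\OPT$ is the largest value of the objective under discussion on $\F$, and $0<\varepsilon\le1$. For a vector $c\in\mathbb R^V$ we write $c(S)=\sum_{v\in S}c(v)$.

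For one matroid, Sellier~\cite{Sellier} gave an approximation scheme that is fixed-parameter tractable in $k$. In polynomial time the best known ratio is $3/4$, by pipage rounding of a linear program~\cite{AS,CCPV,HS}. Rezazadeh~\cite{Rez} recently showed that a natural semidefinite relaxation also has gap $3/4$.

Much less is known for two matroids. Lee, Sviridenko and Vondr\'ak~\cite{LSV} obtained $1/2-\varepsilon$ for all monotone submodular functions by local search. Chekuri et al.~\cite{CRSVZ} recently extended that ratio to solutions of nearly maximum size. For vertex cover, Huang and Sellier reached $2/3-\varepsilon$ with a potential function in the style of Filmus and Ward~\cite{FW}.

Both known approaches are blocked at this point. Potentials of that type have local optima of value about $\frac23\OPT$, even for one matroid~\cite{HS}. Rounding loses too much as well. Let the feasible sets be the matchings of a cycle with edges $1,2,3,4$, and let $G$ have the unit-weight edges $\{1,3\}$ and $\{2,4\}$. Then $\OPT=1$, while the all-$\frac12$ vector has value $2$ in the linear program and $3/2$ in the multilinear extension.

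\paragraph*{Local Search with Several Solutions}
Our first result brings the ratio for two matroids up to the ratio for one. It also closes the gap between local search and linear programming that was left open in~\cite{HS}.

\begin{theorem}\label{thm:vc}
Matroid-constrained vertex cover has deterministic local search algorithms that give
\begin{enumerate}[(i)]
\item a $3/4-\varepsilon$ approximation in $n^{O(1/\varepsilon)}$ time for two arbitrary matroids;
\item a $3/4$ approximation in polynomial time for one matroid, using only single insertions, deletions and swaps.
\end{enumerate}
\end{theorem}

We derive it from a stronger statement, in which linear terms are kept in full.

\begin{theorem}\label{thm:cut}
Let $f(S)=\cut(S)+c(S)$ with $c\ge0$. Under two matroid constraints, one can find in $n^{O(1/\varepsilon)}$ time a set $S\in\F$ such that
\[
f(S)\ge\tfrac12\cut(O)+c(O)-\varepsilon\,\OPT\qquad\text{for every }O\in\F .
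\]
For one matroid the time is polynomial in $n$ and $1/\varepsilon$.
\end{theorem}

For $c=0$ this is a $1/2-\varepsilon$ approximation for \textsc{max cut} under two matroids. The best ratio known for a single general matroid is $1/2$~\cite{MPV}. For two matroids, the analysis of~\cite{LSV} together with the symmetry of cuts gives $1/3-\varepsilon$.

The constant $3/4$ cannot be improved by local search of this kind. Theorem~\ref{thm:limit} shows this for every potential that is a sum over the edges, even with one partition matroid.

\paragraph*{Sums of Submodular Functions}
The gain over $1/2$ is not special to graphs. Let $E$ now be a family of $m$ non-empty subsets of $V$, and let
\begin{equation}\label{eq:sum}
f(S)=\sum_{e\in E}f_e(S\cap e).
\end{equation}
Each $f_e:2^e\to\mathbb R_{\ge0}$ is monotone and submodular, has $f_e(\emptyset)=0$, and is given by a value oracle. We call $|e|$ the \emph{arity} of the term.

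\begin{theorem}\label{thm:sub}
Under two matroid constraints, one can find deterministically, in $m\cdot n^{O(1/\varepsilon)}$ operations, a set $S\in\F$ such that
\[
f(S)\ge\sum_{e\in E}\Big(\frac12+\frac1{2|e|}\Big)f_e(O\cap e)-\varepsilon\,\OPT\qquad\text{for every }O\in\F .
\]
In particular, the ratio is $\frac12+\frac1{2\eta}-\varepsilon$ when all arities are at most $\eta$.
\end{theorem}

The single term $e=V$ recovers the theorem of~\cite{LSV}. Arity two gives $3/4-\varepsilon$ for arbitrary terms. Arity three gives $2/3-\varepsilon$, the ratio previously known for graphs. To our knowledge, no ratio above $1/2$ had been published even for weighted coverage functions of frequency three. Theorems~\ref{thm:vc}(i), \ref{thm:cut} and~\ref{thm:sub} also hold for $b$-matchings in general graphs (Appendix~\ref{app:match}).

For coverage functions the method handles any number of matroids.

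\begin{theorem}\label{thm:many}
Let $G$ be a weighted hypergraph with $m$ edges of size at most $\eta$. Under $\ell\ge2$ matroid constraints, the maximum covered weight can be approximated within
\[
\min\Big\{\frac1{\ell-1},\ \frac{\eta+1}{\eta\,\ell}\Big\}-\varepsilon
\]
in $m\cdot n^{O(\ell/\varepsilon)}$ operations.
\end{theorem}

The ratios of~\cite{LSV} are $1/\ell-\varepsilon$ for monotone submodular objectives and $1/(\ell-1)-\varepsilon$ for linear ones. Thus for $\eta\le\ell-1$ we reach their ratio for \emph{linear} objectives. For example, vertex cover under three matroids has a $1/2-\varepsilon$ approximation. When $\ell$ is large, the recent algorithms of~\cite{FeldmanWard,ST} are better.

\paragraph*{Some Remarks on the Method}
Up to small errors, a local optimum $S$ under two matroids satisfies
\[
2f(S)\ge f(S\cup O)+f(S\cap O)
\]
for every feasible $O$~\cite{LSV}. The last term is normally discarded, since $S$ may miss $O$ entirely. Suppose, however, that $O$ is drawn from a known distribution. Adding a linear function to $f$ preserves submodularity, and it lets us steer the local optima until each element lies in $S$ as often as in $O$. Then $S$ and $O$ must overlap. We show that independent random sets $X,Y\subseteq e$ with equal marginals satisfy
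\begin{equation}\label{eq:corr}
\E\big[f_e(X\cup Y)+f_e(X\cap Y)\big]\ge\Big(1+\frac1{|e|}\Big)\E\big[f_e(Y)\big].
\end{equation}
Of course no such distribution is given. For graphs, an explicit quadratic potential supplies suitable linear terms. In general, each term $f_e$ learns its own distribution by Blackwell's approachability procedure~\cite{Blackwell,HM}.

The exchange inequality of Section~\ref{sec:exchange} is a form of the one in~\cite{LSV}. Local search on a submodular function plus a linear one was used by Sviridenko, Vondr\'ak and Ward~\cite{SVW}, and local search on an enlarged state space by Buchbinder and Feldman~\cite{BF}, both for one matroid. The new ingredients are the potential~\eqref{eq:phi}, inequality~\eqref{eq:corr}, and the use of prices to exploit the term $f(S\cap O)$.

\section{An Exchange Inequality}\label{sec:exchange}

We need the inequality of Lee et al.~\cite{LSV} with an additive error, and for functions that may be negative. We include a proof of this version. Write $g(v\mid S)=g(S+v)-g(S)$.

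\begin{definition}
Let $p\ge1$ be an integer and $\delta\ge0$. A set $S\in\F$ is \emph{$(p,\delta)$-stable} for $g$ if $g(T)\le g(S)+\delta$ for every $T\in\F$ with $|S\triangle T|\le2\ell p$.
\end{definition}

\begin{lemma}\label{lem:exchange}
Let $g:2^V\to\mathbb R$ be submodular, and also monotone if $\ell\ge3$. Let $S$ be $(p,\delta)$-stable for $g$, and let $O\in\F$. If $\ell\ge2$, then
\[
g(S\cup O)+(\ell-1)\,g(S\cap O)-\ell\, g(S)\le\frac{g(S\cup O)-g(S)}{p}+k\delta .
\]
If $\ell=1$, then $g(S\cup O)+g(S\cap O)-2g(S)\le k\delta$.
\end{lemma}

We use two standard facts~\cite[Corollary~39.12a and Theorem~39.13]{Schrijver}. Let $I$ be independent in a matroid and let $|J|=|I|$. Join $s\in I\setminus J$ to $o\in J\setminus I$ when $I-s+o$ is independent.
\begin{enumerate}[(F1)]
\item If $J$ is independent, this bipartite graph has a perfect matching.
\item If this graph has exactly one perfect matching, $J$ is independent.
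\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
\emph{Linear bounds.} Let $A=S\setminus O$ and $B=O\setminus S$, each in a fixed order. For $s\in A$ and $o\in B$ define the loss and the gain
\[
\lambda(s)=g\big(s\mid(S\cap O)\cup A_{<s}\big),\qquad \gamma(o)=g\big(o\mid S\cup B_{<o}\big).
\]
Then $\lambda(A)=g(S)-g(S\cap O)$ and $\gamma(B)=g(S\cup O)-g(S)$. Let $A'\subseteq A$ and $B'\subseteq B$. By submodularity, adding $A'$ in order to $S\setminus A'$ gains at most $\lambda(A')$, while adding $B'$ in order to the same set gains at least $\gamma(B')$. Hence
\begin{equation}\label{eq:linear}
g\big((S\setminus A')\cup B'\big)-g(S)\ge\gamma(B')-\lambda(A').
\end{equation}

\emph{The matroids beyond the second.} Suppose that $\ell\ge3$, so that $\lambda\ge0$. For $j\ge3$ and $B'\subseteq B$, let $\kappa_j(B')$ be the least loss $\lambda(A_j)$ of a set $A_j\subseteq A$ with $(S\setminus A_j)\cup B'\in\mathcal I_j$. By the augmentation axiom, some minimizer has $|A_j|\le|B'|$. Let $r_j$ be the rank function of $\mathcal M_j$ contracted by $S\cap O$, and let $A^\tau=\{s\in A:\lambda(s)>\tau\}$. Choosing $A\setminus A_j$ greedily gives
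\[
\kappa_j(B')=\int_0^\infty\big(|A^\tau|+|B'|-r_j(A^\tau\cup B')\big)\,d\tau .
\]
So $\kappa_j$ is monotone and supermodular, with $\kappa_j(\emptyset)=0$. Its increments $y_j(o)=\kappa_j(o\mid B_{<o})\ge0$ therefore satisfy $\kappa_j(B')\le y_j(B')$ and $y_j(B)=\kappa_j(B)\le\lambda(A)$.

Put $\gamma'=\gamma-\sum_{j\ge3}y_j$, so that $\gamma'=\gamma$ when $\ell=2$. For every $\ell\ge2$ we have
\begin{equation}\label{eq:small}
\gamma'(B')-\lambda(A')\le\delta\quad\text{if }|A'|,|B'|\le2p\text{ and }(S\setminus A')\cup B'\in\mathcal I_1\cap\mathcal I_2 .
\end{equation}
Indeed, removing the sets $A_j$ as well gives a feasible set within distance $2\ell p$ of $S$, to which stability and~\eqref{eq:linear} apply.

\emph{Padding.} A \emph{dummy} is a new element that is a coloop of every matroid and has loss and gain zero. Add dummies to the smaller of $S$ and $O$ until $|A|=|B|\le k$. If $\ell=1$, then (F1) matches $A$ with $B$. Each matched pair has $\gamma(o)-\lambda(s)\le\delta$ by stability and~\eqref{eq:linear}, and summing proves the lemma.

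Now let $\ell\ge2$. Take one further dummy $*\notin S\cup O$. Statement~\eqref{eq:small} remains true when $A'$ and $B'$ contain dummies. Form a digraph on $A\cup(B+*)$ as follows. For $s\in A$ and $o\in B+*$, it has the arc $s\to o$ if $S-s+o\in\mathcal I_1$, and the arc $o\to s$ if $S-s+o\in\mathcal I_2$. In particular, $*$ is joined to all of $A$ in both directions. Give $s\in A$ the weight $-\lambda(s)-\delta$, and give $o\in B+*$ the weight $\gamma'(o)$.

\emph{No directed cycle on at most $4p$ vertices has positive weight.} Suppose otherwise, and let $C$ be a cycle of positive weight with the fewest vertices. Its arcs leaving $A$ form a perfect matching $P_1$ of $V(C)$, and its arcs entering $A$ form another, $P_2$.

Suppose that the arcs of the digraph leaving $A$ contain a second perfect matching $P_1'$ of $V(C)$. In the multigraph $P_1+P_1'+2P_2$ all in-degrees and out-degrees equal two. An arc of $P_1'\setminus P_1$, followed by a subpath of $C$, forms a cycle $C_1$ that misses a vertex of $C$. Remove $C_1$ and decompose the remaining arcs into simple cycles. Counting $C_1$, each vertex lies on exactly two cycles, so their total weight is twice that of $C$. At most one of them spans $V(C)$, because a vertex of $C_1$ lies on only one other cycle. So some cycle shorter than $C$ has positive weight, a contradiction.

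Thus $P_1$ is unique, and by symmetry so is $P_2$. By (F2), $S\triangle V(C)\in\mathcal I_1\cap\mathcal I_2$. Since $C$ has positive weight and meets $A$, this contradicts~\eqref{eq:small}.

\emph{Cutting.} By (F1), applied to $\mathcal M_1$ and $\mathcal M_2$, the set $A\cup B$ is covered by disjoint directed cycles. Number the vertices of $B$ consecutively along each cycle, and delete those in a uniformly random residue class modulo $p$. Each remaining piece is either a cycle on fewer than $2p$ vertices, or a path with both ends in $A$ and at most $2p-2$ vertices of $B$. Such a path closes through $*$ into a cycle on at most $4p$ vertices. Hence every piece has weight at most zero. Summing over the pieces and taking expectations gives
\[
(1-1/p)\,\gamma'(B)\le\lambda(A)+k\delta .
\]
Since $0\le y_j(B)\le\lambda(A)$ for $j\ge3$, we get $(1-1/p)\gamma(B)\le(\ell-1)\lambda(A)+k\delta$, which is the claim.
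\end{proof}

In all our algorithms, $W$ is the largest objective value of a feasible singleton, and
\[
\delta=\frac{\varepsilon W}{2k}.
\]
Submodularity gives $W\le\OPT\le kW$. We may thus assume $W>0$, and we have $k\delta\le\frac\varepsilon2\OPT$.

\section{Local Search Algorithm for Graphs}\label{sec:graphs}

\subsection{Proof of Theorem~\ref{thm:cut}}

For $y,z\in\mathbb R^V$ let
\[
\langle y,z\rangle=\sum_{\{u,v\}\in E}w(\{u,v\})\,(y_u-y_v)(z_u-z_v),\qquad\|y\|^2=\langle y,y\rangle .
\]
This form is positive semidefinite, and $\|\one_S\|^2=\cut(S)$.

An \emph{ensemble} is a tuple $(S_1,\dots,S_t)$ of feasible sets. Its potential is
\begin{equation}\label{eq:phi}
\Phi(S_1,\dots,S_t)=\sum_{i=1}^t\big(\cut(S_i)+2c(S_i)\big)-\frac1{2t}\Big\|\sum_{i=1}^t\one_{S_i}\Big\|^2 .
\end{equation}
The last term penalizes an edge when the solutions favor one of its endpoints over the other.

\begin{algorithm}[h]
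\caption{Local search on an ensemble}\label{alg:ensemble}
\begin{algorithmic}[1]
\State $t\gets\lceil2/\varepsilon\rceil$; \ $p\gets\lceil8/\varepsilon\rceil$ if $\ell=2$, and $p\gets1$ if $\ell=1$
\State $S_1,\dots,S_t\gets\emptyset$
\While{replacing some $S_i$ by some $T\in\F$ with $|S_i\triangle T|\le2\ell p$ raises $\Phi$ by more than $\delta$}
\State $S_i\gets T$
\EndWhile
\State \Return the set $S_i$ with the largest value of $f$
\end{algorithmic}
\end{algorithm}

The potential starts at $0$ and never exceeds $2t\,\OPT\le2tkW$. So there are $O(k^2/\varepsilon^2)$ steps, each examining $t\cdot n^{O(p)}$ candidates. This gives the stated running times.

Consider the final ensemble and fix $O\in\F$. Put
\[
x=\frac1t\sum_i\one_{S_i},\qquad x_{-i}=x-\frac1t\one_{S_i},\qquad\alpha=1-\frac1{2t}.
\]
If $S_i$ is replaced by $T$, the potential equals a constant plus
\[
g_i(T)=\alpha\cut(T)+2c(T)-\langle\one_T,x_{-i}\rangle .
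\]
The last two terms are linear in $T$. Hence $g_i$ is submodular, and $S_i$ is $(p,\delta)$-stable for it.

We first bound the error in Lemma~\ref{lem:exchange}. A uniformly random subset of $O$ is feasible and has expected value at least $\deg_w(O)/4+c(O)/2$, so this quantity is at most $\OPT$. Since $x_{-i}\in[0,1]^V$, we have $g_i(\{v\})\le2\deg_w(v)+2c(v)$. By submodularity,
\[
g_i(S_i\cup O)-g_i(S_i)\le2\deg_w(O)+2c(O)\le8\,\OPT .
\]
For both $\ell=1$ and $\ell=2$, Lemma~\ref{lem:exchange} now gives
\begin{equation}\label{eq:gi}
g_i(S_i\cup O)+g_i(S_i\cap O)-2g_i(S_i)\le R,\qquad\text{where }R=\tfrac32\varepsilon\,\OPT .
\end{equation}

Next, every set $S$ satisfies
\begin{equation}\label{eq:edge}
\cut(S\cup O)+\cut(S\cap O)\ge\cut(O)+\langle\one_S,\one_O\rangle .
\end{equation}
To see this, consider one edge $\{u,v\}$. If $O$ does not cut it, it contributes nothing to the right side. If $u\in O$ and $v\notin O$, it contributes its weight times $1+\one_S(u)-\one_S(v)$ to each side.

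Substituting~\eqref{eq:edge} into~\eqref{eq:gi} gives
\[
\alpha\big(\cut(O)+\langle\one_{S_i},\one_O\rangle-2\cut(S_i)\big)+2c(O)-2c(S_i)-\langle\one_O,x_{-i}\rangle+\langle\one_{S_i},x_{-i}\rangle\le R .
\]
We average over $i$, using
\[
\frac1t\sum_i\langle\one_O,x_{-i}\rangle=\Big(1-\frac1t\Big)\langle\one_O,x\rangle,\qquad
\frac1t\sum_i\langle\one_{S_i},x_{-i}\rangle=\|x\|^2-\frac1{t^2}\sum_i\cut(S_i).
\]
Since $2\alpha+1/t=2$, the result is
\begin{align}
\frac2t\sum_if(S_i)&\ge\alpha\cut(O)+2c(O)+\|x\|^2+\frac1{2t}\langle x,\one_O\rangle-R\notag\\
&\ge\Big(1-\frac1{2t}-\frac1{16t^2}\Big)\cut(O)+2c(O)-R,\label{eq:final}
\end{align}
where the second line uses $\|x+\frac1{4t}\one_O\|^2\ge0$. The coefficient of $\cut(O)$ is at least $1-1/t\ge1-\varepsilon/2$, and $\cut(O)\le\OPT$. So the average of the values $f(S_i)$ is at least $\frac12\cut(O)+c(O)-\varepsilon\,\OPT$. \qed

\subsection{Proof of Theorem~\ref{thm:vc}}

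Take $c=\deg_w$, so that $f=2E_G$ by~\eqref{eq:identity}. Let $O$ be optimal. Since $\deg_w(O)\ge\cut(O)$,
\[
\tfrac12\cut(O)+\deg_w(O)\ge\tfrac34\big(\cut(O)+\deg_w(O)\big).
\]
Theorem~\ref{thm:cut} therefore gives the ratio $3/4-\varepsilon$ for one or two matroids. This proves (i).

For (ii) we remove $\varepsilon$ by guessing one vertex, as in~\cite{FW,HS}. For each $v$ with $\{v\}\in\F$, run the algorithm with $\varepsilon=1/(4k)$ on $G-v$ and the contracted matroid $\mathcal M_1/v$, and add $v$ to its output. Return the best of these sets. Some $v\in O$ has $\deg_w(v)\ge E_G(O)/k$, and for this vertex we cover at least
\[
\deg_w(v)+\big(\tfrac34-\varepsilon\big)\big(E_G(O)-\deg_w(v)\big)\ge\big(\tfrac34-\varepsilon\big)E_G(O)+\tfrac14\deg_w(v)\ge\tfrac34E_G(O).
\]
This proves (ii). \qed

\begin{remark}
Two solutions already suffice to pass $2/3$. With $t=2$, inequality~\eqref{eq:final} gives the ratio $\frac{175}{256}-\varepsilon$ for vertex cover, and $\frac{175}{256}>0.683$.
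\end{remark}

\subsection{No Edge-Additive Potential Passes $3/4$}

Describe an ensemble by the labels $\sigma(v)=(\one_{S_1}(v),\dots,\one_{S_t}(v))$. A potential is \emph{edge-additive} if it has the form
\[
\Psi(\sigma)=\sum_{\{u,v\}\in E}w(\{u,v\})\,\psi\big(\sigma(u),\sigma(v)\big)
\]
for a symmetric real function $\psi$. The potentials of~\cite{HS} are of this form with $t=1$. So is~\eqref{eq:phi} when $c=\deg_w$.

\begin{theorem}\label{thm:limit}
Fix $t$, $p$, $\psi$ and $\varepsilon$. There are an unweighted graph, a partition matroid and an ensemble such that no feasible change of at most $p$ labels increases $\Psi$, and yet every set in the ensemble covers at most $(3/4+\varepsilon)\OPT$ edges.
\end{theorem}

\begin{proof}
We use a covering argument of the kind introduced by Angluin~\cite{Angluin}. For a graph $K$, define an instance $I(K)$ on $V(K)\times\{0,1\}$. The matroid allows one vertex from each pair $\{(v,0),(v,1)\}$. Each edge $\{u,v\}$ of $K$ gives the two edges $\{(u,0),(v,0)\}$ and $\{(u,1),(v,1)\}$. A base corresponds to a cut of $K$, and it covers $|E(K)|$ edges plus the size of that cut.

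Choose $K$ with $\mu$ edges, girth greater than $p$, and no cut larger than $(1/2+2\varepsilon)\mu$. Such graphs exist. For infinitely many $d$ there are $d$-regular graphs of arbitrarily large girth whose least eigenvalue is at least $-2\sqrt{d-1}$~\cite{LPS}, and their cuts contain at most a fraction $1/2+1/\sqrt d$ of the edges.

Let $\sigma$ be an ensemble that maximizes $\Psi$ on $I(K)$. Let $K'$ be the bipartite double cover of $K$, and lift $\sigma$ to $I(K')$ by giving both copies of each vertex the same label. As $K'$ is bipartite with $2\mu$ edges, the optimum of $I(K')$ is $4\mu$. Each lifted set covers at most $2(3/2+2\varepsilon)\mu=(3/4+\varepsilon)\cdot4\mu$ edges.

A feasible change of at most $p$ labels affects the pairs of a set $U\subseteq V(K')$ with $|U|\le p$. Its effect on $\Psi$ is the sum of its effects on the components $C$ of $K'[U]$. A path between the two copies of a vertex projects to an odd closed walk in $K$, so it has length greater than $p$. Thus no vertex of $C$ has its other copy in $C$ or adjacent to $C$. It follows that the change on $C$ projects to a feasible change of $\sigma$ with the same effect on $\Psi$. By the choice of $\sigma$, this effect is at most zero.
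\end{proof}

\section{Local Search with Prices}\label{sec:prices}

In this section we first delete every element that is not feasible by itself, and then every term that has become zero. This can only lower the arities, and it ensures that $f(V)\le n\,\OPT$.

\subsection{Prices for a Single Term}

The next lemma is the core of Theorem~\ref{thm:sub}. Given a distribution for the optimum on one term, it produces prices that work against every possible local optimum.

\begin{lemma}\label{lem:price}
Let $\varphi$ be a monotone submodular function on a set $e$ of size $\eta$, with $\varphi(\emptyset)=0$. Let $Y$ be a random subset of $e$. From the law of $Y$ one can compute, in $2^{O(\eta)}$ operations, a vector $\pi\in\mathbb R^e_{\ge0}$ such that every $X\subseteq e$ satisfies $\pi(X)\le\varphi(X)$ and
\[
\E\big[\varphi(X\cup Y)+\varphi(X\cap Y)+\pi(Y)\big]-\pi(X)\ge\Big(1+\frac1\eta\Big)\E[\varphi(Y)] .
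\]
\end{lemma}

\begin{proof}
Write $[i]=\{1,\dots,i\}$. Identify $e$ with $[\eta]$ so that the marginals $z_i=\Pr[i\in Y]$ are non-increasing, and set $z_{\eta+1}=0$. Define
\[
H(X)=\E\big[\varphi(X\cup Y)-\varphi(Y)+\varphi(X\cap Y)\big],\qquad\pi(i)=H([i])-H([i-1]).
\]
The function $H$ is monotone and submodular, and $H(\emptyset)=0$. Hence $\pi\ge0$ and $\pi(X)\le H(X)$ for all $X$. Submodularity of $\varphi$ also gives $H(X)\le\varphi(X)$. It remains to prove that $\E[\pi(Y)]\ge\E[\varphi(Y)]/\eta$.

Let
\[
\beta_j=\E\big[\varphi(j\mid Y\cap[j-1])\ \big|\ j\in Y\big],
\]
with $\beta_j=0$ if $z_j=0$. Then $0\le\beta_j\le\varphi(\{j\})$ and $\E[\varphi(Y\cap[i])]=\sum_{j\le i}z_j\beta_j$. We claim that
\begin{equation}\label{eq:prefix}
H([i])\ge\frac1\eta\sum_{j\le i}\beta_j\qquad\text{for every }i\in[\eta].
\end{equation}

Suppose first that $z_i\ge1/\eta$. Then $z_j\ge1/\eta$ for all $j\le i$, and~\eqref{eq:prefix} follows from $H([i])\ge\E[\varphi(Y\cap[i])]$.

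Suppose next that $z_i<1/\eta$. A union bound over the elements after $i$ gives
\[
\Pr\big[Y\subseteq[i]\big]\ge1-\frac{\eta-i}\eta=\frac i\eta .
\]
On this event the quantity averaged in $H([i])$ equals $\varphi([i])$, and it is never negative. So $H([i])\ge\frac i\eta\varphi([i])$. This implies~\eqref{eq:prefix}, because $\beta_j\le\varphi([i])$ for $j\le i$.

Summation by parts now gives
\[
\E[\pi(Y)]=\sum_{i=1}^\eta(z_i-z_{i+1})H([i])\ge\frac1\eta\sum_{i=1}^\eta(z_i-z_{i+1})\sum_{j\le i}\beta_j=\frac1\eta\sum_{j=1}^\eta z_j\beta_j=\frac{\E[\varphi(Y)]}\eta .\qedhere
\]
\end{proof}

\begin{remark}
If $X$ is independent of $Y$ and has the same marginals, the prices cancel in expectation and we obtain~\eqref{eq:corr}. Its constant is best possible. Equality holds when $\varphi$ is $1$ on all non-empty sets, $Y$ is a uniform singleton, and $X$ equals $e$ with probability $1/\eta$ and is empty otherwise.
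\end{remark}

\subsection{Learning the Distributions}

The following procedure turns bounds that hold in expectation into a bound for every outcome. It is due to Blackwell~\cite{Blackwell}, in the form used by Hart and Mas-Colell~\cite{HM}.

\begin{lemma}\label{lem:learn}
Let $\mathcal Y$ be a finite set, $L>0$, and $N$ a positive integer. There is a deterministic \emph{learner} that, in each round $i=1,\dots,N$, announces a distribution $\nu_i$ on $\mathcal Y$ and then receives a function $\Delta_i:\mathcal Y\to[-L,L]$. If $\E_{Y\sim\nu_i}[\Delta_i(Y)]\le0$ in every round, then
\[
\frac1N\sum_{i=1}^N\Delta_i(Y)\le2L\sqrt{|\mathcal Y|/N}\qquad\text{for every }Y\in\mathcal Y .
\]
\end{lemma}

\begin{proof}
To keep the numbers short, round the values of $\Delta_i$ down to multiples of $L/N$, and call the result $\widetilde\Delta_i$. Let $D_i=\sum_{j\le i}\widetilde\Delta_j$. Take $\nu_i$ proportional to the positive part $D_{i-1}^+$, or uniform if that vector is zero. The standard inner product of $D_{i-1}^+$ and $\widetilde\Delta_i$ is then at most zero. So, in the Euclidean norm,
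\[
\|D_i^+\|_2^2\le\|D_{i-1}^++\widetilde\Delta_i\|_2^2\le\|D_{i-1}^+\|_2^2+|\mathcal Y|L^2 .
\]
Hence $D_N(Y)\le L\sqrt{|\mathcal Y|N}$ for every $Y$. The rounding changes the sum by at most $L$.
\end{proof}

\subsection{Two Matroids: Proof of Theorem~\ref{thm:sub}}

Set
\[
h=\lceil2/\varepsilon\rceil,\qquad p=\lceil4/\varepsilon\rceil,\qquad N=\lceil144\cdot2^hn^2/\varepsilon^2\rceil .
\]
Call $e$ \emph{small} if $|e|\le h$. Each small $e$ has its own learner, with $\mathcal Y=2^e$ and $L=3f_e(e)$. The distributions of different learners need not be consistent with one another.

\begin{algorithm}[h]
\caption{Local search with prices}\label{alg:prices}
\begin{algorithmic}[1]
\For{$i=1,\dots,N$}
\State for each small $e$, get $\pi_{e,i}$ from Lemma~\ref{lem:price}, applied to $f_e$ and its learner's distribution
\State let $g_i(T)=f(T)+\sum_{e\text{ small}}\pi_{e,i}(T\cap e)$
\State by local search from $\emptyset$, find a set $S_i$ that is $(p,\delta)$-stable for $g_i$
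\State give the learner of each small $e$ the function $\Delta_{e,i}$ defined in~\eqref{eq:delta}
\EndFor
\State \Return the set $S_i$ with the largest value of $f$
\end{algorithmic}
\end{algorithm}

With $X=S_i\cap e$, the function given to the learner is
\begin{equation}\label{eq:delta}
\Delta_{e,i}(Y)=\Big(1+\frac1{|e|}\Big)f_e(Y)-f_e(X\cup Y)-f_e(X\cap Y)-\pi_{e,i}(Y)+\pi_{e,i}(X).
\end{equation}
By Lemma~\ref{lem:price}, its values lie in $[-L,L]$, and its mean under the announced distribution is at most zero. So Lemma~\ref{lem:learn} applies.

Each $g_i$ is monotone and submodular, and $f\le g_i\le2f$. Each local search therefore makes at most $2kW/\delta=O(k^2/\varepsilon)$ steps, which gives the running time.

Fix $O\in\F$. We have $g_i(S_i\cup O)-g_i(S_i)\le g_i(O)\le2\,\OPT$, so the error in Lemma~\ref{lem:exchange} is at most $\varepsilon\,\OPT$. The lemma gives
\[
2f(S_i)\ge f(S_i\cup O)+f(S_i\cap O)+\sum_{e\text{ small}}\big(\pi_{e,i}(O\cap e)-\pi_{e,i}(S_i\cap e)\big)-\varepsilon\,\OPT .
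\]
A small term contributes exactly $(1+1/|e|)f_e(O\cap e)-\Delta_{e,i}(O\cap e)$ to the right side. Any other term contributes at least $f_e(O\cap e)\ge(1+1/|e|-\varepsilon/2)f_e(O\cap e)$. Thus
\[
2f(S_i)\ge\sum_{e\in E}\Big(1+\frac1{|e|}\Big)f_e(O\cap e)-\sum_{e\text{ small}}\Delta_{e,i}(O\cap e)-\tfrac32\varepsilon\,\OPT .
\]
By Lemma~\ref{lem:learn}, the average over $i$ of the second sum is at most
\[
6f(V)\sqrt{2^h/N}\le\tfrac\varepsilon2\,\OPT .
\]
Averaging over $i$ and dividing by two proves the theorem. \qed

\subsection{Any Number of Matroids: Proof of Theorem~\ref{thm:many}}

Let $\chi(X)$ be $1$ if $X\ne\emptyset$ and $0$ otherwise, so that $f(S)=\sum_ew(e)\chi(S\cap e)$. Put $r=\ell-1$ and $\rho=\min\{\frac1r,\frac{\eta+1}{\eta\ell}\}$. We follow Algorithm~\ref{alg:prices} with different functions $g_i$ and $\Delta_{e,i}$, and with
\[
p=\lceil4/\varepsilon\rceil,\qquad N=\lceil576\,n^2(n+1)/\varepsilon^2\rceil .
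\]
Every edge $e$ has a learner with $L=3$, whose outcomes are $\emptyset$ and the singletons of $e$.

Fix a round $i$ and an edge $e$. Let $Y$ have the announced distribution, let $z(u)=\Pr[Y=\{u\}]$, and let $q=z(e)\le1$. For subsets $X,Z$ of $e$ define
\[
g_{e,i}(X)=\frac{\chi(X)+z(X)}{r+q},\qquad
\Gamma_{e,i}(X,Z)=g_{e,i}(X\cup Z)+r\,g_{e,i}(X\cap Z)-\ell\,g_{e,i}(X).
\]
The function $g_{e,i}$ is monotone and submodular. Since $\frac{1+q}{r+q}\le\frac2\ell\le1$, we have $0\le g_{e,i}\le\chi$ and $|\Gamma_{e,i}|\le2$.

For every fixed $X\subseteq e$,
\begin{gather*}
\E[\chi(X\cup Y)]=q+(1-q)\chi(X),\qquad\E[\chi(X\cap Y)]=z(X),\\
\E[z(X\cup Y)+r\,z(X\cap Y)]\ge z(X)+\sum_{u\in e}z(u)^2\ge z(X)+q^2/\eta .
\end{gather*}
When these are combined, the terms in $z(X)$ cancel, and we get
\begin{equation}\label{eq:gamma}
\E[\Gamma_{e,i}(X,Y)]\ge q\cdot\frac{1+q/\eta}{r+q}-\chi(X)\ge\rho q-\chi(X).
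\end{equation}
The last step holds because the fraction is monotone in $q$, so its minimum on $[0,1]$ is attained at an endpoint.

In round $i$ we find a $(p,\delta)$-stable set $S_i$ for $g_i(T)=\sum_ew(e)g_{e,i}(T\cap e)$. As $0\le g_i\le f$, this takes $O(k^2/\varepsilon)$ steps. We then give the learner of $e$ the function
\[
\Delta_{e,i}(Z)=\rho\chi(Z)-\chi(S_i\cap e)-\Gamma_{e,i}(S_i\cap e,Z).
\]
Its values lie in $[-3,3]$, and its mean is at most zero by~\eqref{eq:gamma}.

Let $O$ be optimal. Let $Z_e$ be a singleton in $O\cap e$, or $\emptyset$ if there is none. The function $\Gamma_{e,i}$ is monotone in its second argument. So Lemma~\ref{lem:exchange} gives
\[
\sum_ew(e)\Gamma_{e,i}(S_i\cap e,Z_e)\le\sum_ew(e)\Gamma_{e,i}(S_i\cap e,O\cap e)\le\frac{\OPT}p+k\delta\le\tfrac34\varepsilon\,\OPT .
\]
Therefore
\[
\rho f(O)-f(S_i)\le\sum_ew(e)\Delta_{e,i}(Z_e)+\tfrac34\varepsilon\,\OPT .
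\]
By Lemma~\ref{lem:learn}, the average over $i$ of the sum is at most $6f(V)\sqrt{(n+1)/N}\le\frac\varepsilon4\OPT$. Hence some $S_i$ has value at least $(\rho-\varepsilon)\OPT$. \qed

\section{Conclusion and Open Questions}

For vertex cover and \textsc{max cut}, any constant improvement of our ratios for two matroids would also improve the best ratios known for one. For vertex cover, Theorem~\ref{thm:limit} shows that such a guarantee cannot follow from local optimality for an edge-additive potential. That theorem concerns a class of algorithms and is not a computational hardness result.

A gap remains for larger arity. For coverage of frequency $\eta\ge3$ we obtain $\frac12+\frac1{2\eta}$, whereas one matroid allows $1-(1-1/\eta)^\eta$~\cite{AS,CCPV}. The first case is $2/3$ against $19/27$. Our gain over $1/2$ also vanishes as $\eta$ grows. Finally, it would be interesting to obtain Theorem~\ref{thm:vc}(i) in time polynomial in $1/\varepsilon$.

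\appendix

\section{Matchings in General Graphs}\label{app:match}

Let $V$ be the edge set of a loopless multigraph, and let $\F$ consist of the edge sets that respect given upper bounds on the degrees. The proofs of Theorems~\ref{thm:vc}(i), \ref{thm:cut} and~\ref{thm:sub} use only three properties of $\F$: it is closed under subsets, its sets have size at most $k$, and it satisfies Lemma~\ref{lem:exchange} with $\ell=2$. Take $k=n$. Then only the last property needs a proof, and the argument is the standard one (compare~\cite{FNSW}).

Define $A$, $B$, $\lambda$ and $\gamma$ as in Section~\ref{sec:exchange}. At each node, pair as many incident edges of $A$ as possible with incident edges of $B$. Every element has at most two partners, so the pairing splits $A\cup B$ into alternating paths and cycles. Number the elements of $B$ along each of them, and delete a uniformly random residue class modulo $p$.

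At most $n$ pieces remain. Each has at most $4p$ elements and contains all partners of its elements from $B$. Exchanging one piece therefore leaves every node with degree at most the larger of its degrees in $S$ and in $O$, so the exchange is feasible. By stability and~\eqref{eq:linear}, the gain of each piece exceeds its loss by at most $\delta$. Summing and taking expectations gives $(1-1/p)\gamma(B)\le\lambda(A)+n\delta$, as required.

\end{document}
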